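\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
{\LARGE The second order Hamiltonian\\[2mm] of the twist-deformed D1D5 CFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two twist operators acting on the vacuum of the D1D5 CFT produce a squeezed state. To find the long time effect of the deformation one must also include the supercharges, allow arbitrary excitations, and integrate over the twist positions. We carry out these steps for singly wound strings with unexcited right movers, and obtain the second order Hamiltonian in closed form. For two strings, we express the sum of its eigenvalues at every level through one elliptic period. For any fixed number $K$ of strings, we show that the eigenvalues at high level $N$ concentrate at $\pi\lambda^2(K-1)\sqrt{KN}$, with root mean square deviation $O(N^{1/4}\log^{3/2}N)$. The energy shift of almost every state is therefore fixed by its temperature.
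\end{abstract}

\section{Introduction}

What does the interaction of the D1D5 CFT do to a typical highly excited state? Black hole formation should be dual to thermalization in this theory, which cannot happen at the free orbifold point. One has to turn on the marginal deformation, a twist $\sigma_2$ dressed with supercharges, and follow its effect on states containing many quanta.

The effect of one twist on the vacuum was found in \cite{acm}. In \cite{chm}, Carson, Hampton and Mathur treated two twists at fixed positions, and wrote the Bogoliubov coefficients as finite sums of products of hypergeometric functions. In \cite{chm2} they added excitations and supercharges. In \cite{hm} the position integrals were done for particular splitting processes, and in \cite{gh4} the bare twist computation was extended to four twists.

After integration, the terms that grow with time define a Hamiltonian on each degenerate level. Its eigenvalues are the second order energy shifts, or `lifts' \cite{gn,gm0}. These have been computed level by level \cite{gm,kz,bgr}, and their spacing statistics have been studied numerically \cite{chaos}. At high level, results are available for special families of states. In \cite{hmz,univ} the lift of such families was found to grow as the square root of the level, and in \cite{hmm} a similar trend was reported for states with two oscillators. These families are a vanishing fraction of the spectrum. To our knowledge the lift of a typical state has not been determined.

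Here we consider $K=N_1N_5$ singly wound strings, with right movers in the Ramond ground state and arbitrary left moving oscillators of total level $N$. We write the second order Hamiltonian as $\pi^2\lambda^2H$, where $\lambda$ is the coupling, and obtain three results.

First, we find every matrix element of $H$ as the constant term of an explicit expression in Legendre polynomials, eqs.~(\ref{bilocal}) and (\ref{Hct}).

Second, for $K=2$ let $t(h)$ be the sum of the eigenvalues of $H$ over the long multiplets whose lowest level is $h$. We show that
\be\label{main1}
\sum_{h\ge1}t(h)\,q^h=\prod_{n\ge1}\frac1{(1-q^n)^3}\oint\frac{da}{2\pi i}\,\frac1{\cK(a)^2},
\qquad
\cK(a)=\oint\frac{d\xi}{2\pi i}\,\frac1{\sqrt{\wp(a)-\wp(\xi)}} .
\ee
Here $q=e^{-\beta}$, and the Weierstrass function $\wp$ has periods $2\pi i$ and $\beta$. Both integrals run vertically over one period, with $0<\re a<\re\xi=\beta/2$.

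Third, and this is the main result, let $E_1,\dots,E_{d_N}$ be the lifts of all these states at level $N$. For every fixed $K\ge2$ there is a constant $C_K$ such that, for $N\ge2$,
\be\label{main2}
\frac1{d_N}\sum_{r=1}^{d_N}\Big(E_r-\pi\lambda^2(K-1)\sqrt{KN}\Big)^2\le C_K\,\lambda^4\sqrt N\,\log^3N .
\ee
The square root law thus holds for almost all eigenstates, with a single coefficient. In terms of the left moving temperature $T_L=\pi^{-1}\sqrt{N/K}$, the lift is $2\pi^2\lambda^2T_L$ for each pair of strings.

Section \ref{sec:cft} describes the states and the deformation, and Section \ref{sec:outline} outlines the method. We compute $H$ in Section \ref{sec:H} and its trace in Section \ref{sec:trace}. Section \ref{sec:analysis} treats high levels. Two proofs and several checks are given in the appendices.

\section{The D1D5 CFT at the orbifold point}\label{sec:cft}

\subsection{The states}

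The orbifold CFT has target space $(T^4)^K/S_K$. Each copy has four bosons $X^i$ and four left moving fermions $\psi^{\alpha A}$. The indices $\alpha$, $A$, $\dot A$ are doublets of $SU(2)_L$, $SU(2)_1$, $SU(2)_2$, as in \cite{chm}. We work in the Ramond sector, with no momentum or winding on $T^4$, and put the right movers of each copy in $|\bar0_R^-\rangle$. The left moving state is then any permutation symmetric oscillator state. No other twist sector contains these right moving quantum numbers, so these states mix only among themselves.

A twist of copies 1 and 2 acts only on the relative fields $(X^{(1)}-X^{(2)})/\sqrt2$ and $(\psi^{(1)}-\psi^{(2)})/\sqrt2$. Their untwisted Fock space has integer modes, with $[\alpha^i_m,\alpha^j_n]=m\,\delta^{ij}\delta_{m+n,0}$. Their twisted Fock space has half-integer modes and the same ground state energy. We call the level operator $\hat N$. Exchange of the copies acts as the operator $g$ that reverses all relative fields, and physical states have $g=1$.

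On the cylinder we write $O(w)=e^{wL_0}Oe^{-wL_0}$ and $O^\dagger(w)=e^{wL_0}O^\dagger e^{-wL_0}$. In a product, $\re w$ decreases from left to right.

\subsection{The deformation operator}

Let $\sigma$ be the bare twist of the four relative bosons, regarded as a map from the untwisted to the twisted Fock space. Its adjoint maps back to zero momentum. The normalized excited twists are
\be
\tau_i=\sqrt2\,\alpha^i_{-1/2}\,\sigma,\qquad \tau_{A\dot A}=e^i_{A\dot A}\tau_i ,
\ee
where $e^i_{A\dot A}$ is the unitary change of basis from $X^i$ to $X_{A\dot A}$. For the fermions we write $\psi^{+\pm}=e^{i\phi_\pm}$ and $\phi=(\phi_+-\phi_-)/\sqrt2$. The spin fields charged under $SU(2)_1$ are then $S^\pm=e^{\pm i\phi/\sqrt2}$.\footnote{Cocycles multiply $S^\pm$ by charge dependent phases. Any two adjacent values of the $\phi$ charge are connected by just one of $S^\pm$, so these phases can be absorbed into the basis states.}

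When the supercharge $G^\alpha_{\dot A,-1/2}$ acts on the chiral primary twist, only the term $\psi_0^{\alpha A}\alpha_{A\dot A,-1/2}$ survives. The normalized left moving part of the deformation operator is therefore
\be\label{Phi}
\Phi_{\dot A}=\frac1{\sqrt2}\sum_{A=\pm}\tau_{A\dot A}\,S^A .
\ee
It changes the number of bosonic oscillators and the number of fermionic oscillators by odd amounts. Each twisted oscillator has half-integer level, so
\be\label{shift}
\Phi_{\dot A}(w+2\pi i)=\Phi_{\dot A}(w)\,g .
\ee

Let $Q_{\dot A}$ be the level preserving part of $\Phi_{\dot A}$. By (\ref{shift}) it vanishes on states with $g=-1$. We use the result of \cite{gn,gm0} that the integrated second order amplitude gives the lifting matrix
\be\label{H}
E^{(2)}=\pi^2\lambda^2H,\qquad H=\sum_{\text{pairs }(ij)}H_{ij},\qquad H_{12}=\sum_{\dot A}Q_{\dot A}^\dagger Q_{\dot A}.
\ee
The coupling is normalized as in \cite{gm}; see eq.~(6.1) there. Different pairs lead to orthogonal twisted states, so there are no cross terms. The operator $H$ commutes with the $\mathcal N=4$ algebra and generates the evolution over times of order $\lambda^{-2}$.

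\section{Outline of the calculations}\label{sec:outline}

The operator (\ref{Phi}) is a sum of two products of a bosonic and a fermionic factor. The fermionic factor is an ordinary vertex operator. The bosonic factor obeys Wick's theorem, so matrix elements of $\Phi^\dagger\Phi$ follow from a few contractions. Extracting the level preserving term then gives $H$.

Diagonalizing these matrices is not practical at high level. We instead compute $\Tr q^{\hat N}H_{12}$ and bound $\Tr q^{\hat N}H_{12}^2$. These are integrals of two and four deformation operators on a torus. At high temperature the four operators cluster into two pairs, which can happen in three ways. One way gives the square of the mean. We will show that the other two are suppressed by the zero momentum condition, and this leads to (\ref{main2}).

\section{Computation of $H$}\label{sec:H}

\subsection{The Bogoliubov coefficients}

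Place $\sigma^\dagger$ at $w_1=w/2$ and $\sigma$ at $w_2=-w/2$, and set
\be
x=\cosh\frac w2,\qquad D=2\sinh\frac w2 .
\ee
In the vacuum, $\langle\sigma^\dagger\sigma\rangle=D^{-1/2}$ and $\langle\tau_i^\dagger\tau_j\rangle=\delta_{ij}D^{-3/2}$. Let $P_n$ be the Legendre polynomial $P_n(x)$, with $P_{-n}=P_{n-1}$, and define
\be
u_n=e^{-w/4}P_n-e^{w/4}P_{n-1},\qquad v_n=e^{w/4}P_n-e^{-w/4}P_{n-1}.
\ee
Note that $u_{-n}=-v_n$. Oscillators $\alpha_n$ with $n>0$ will belong to the final state, and those with $n<0$ to the initial state. All contractions are divided by $\langle\sigma^\dagger\sigma\rangle$.

We pass to the plane, where the twists sit at $z_{1,2}=e^{\pm w/2}$. Consider the correlator of $\sum_n\alpha^i_nz^{-n-1}$ with $\sigma^\dagger\tau_i$. It is regular at the origin and falls as $z^{-2}$ at infinity. It behaves as $(z-z_1)^{-1/2}$ near $z_1$ and as $(z_2/2)^{1/2}(z-z_2)^{-3/2}$ near $z_2$. These conditions fix it to be
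\be
\frac{(z_2/2)^{1/2}(z_2-z_1)^{1/2}}{(z-z_1)^{1/2}(z-z_2)^{3/2}}
=i\sqrt{\frac2D}\;e^{-w/4}\,\frac{d}{dz}\,\frac{z-z_1}{\sqrt{1-2xz+z^2}},
\ee
up to a sign convention for the twisted oscillators. The inverse square root equals $\sum_{n\ge0}P_nz^n$ near the origin and $-\sum_{n\ge0}P_nz^{-n-1}$ near infinity. Extracting modes, and then taking the adjoint, gives the contractions
\be\label{uv}
\langle\alpha^i_n\,\tau_j\rangle=i\sqrt{2/D}\;\delta_{ij}|n|\,u_n,\qquad
\langle\alpha^i_n\,\tau_j^\dagger\rangle=i\sqrt{2/D}\;\delta_{ij}|n|\,v_n .
\ee

Write the contraction of $\alpha^i_m$ with $\alpha^j_n$ as $\delta^{ij}|mn|\gamma_{mn}$. We find it by moving the twists, an idea used for a single twist in \cite{ghb}. Since $L_{-1}\sigma=\frac12\alpha^i_{-1/2}\alpha^i_{-1/2}\sigma$, Wick's theorem and (\ref{uv}) give
\be
\partial_{w_2}\gamma_{mn}=-\frac{u_mu_n}{D},\qquad \partial_{w_1}\gamma_{mn}=\frac{v_mv_n}{D},
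\ee
where the second relation is the adjoint of the first. Translating both twists by $c$ multiplies $\gamma_{mn}$ by $e^{(m+n)c}$. The sum of the two relations therefore gives
\be\label{gamma}
\gamma_{mn}=\frac{P_mP_n-P_{m-1}P_{n-1}}{m+n},\qquad m+n\ne0 .
\ee
For $m+n=0$ we use their difference, with the initial value at $w=0$ given by the commutator:
\be
\gamma_{n,-n}=\frac1n+\int_1^x\frac{P_n^2+P_{n-1}^2-2xP_nP_{n-1}}{1-x^2}\,dx,\qquad n>0.
\ee
The integrand is a polynomial. For $m,n>0$, the coefficient $\gamma^{B(1)(1)}_{mn}$ of \cite{chm} is $\gamma_{mn}/2$, so (\ref{gamma}) evaluates the hypergeometric sums found there.

\subsection{Adding the supercharges and integrating}

With all sums over nonzero mode numbers, define
\be
\Gamma=\frac12\sum_{i,m,n}\Big(\gamma_{mn}-\frac{\delta_{m+n,0}}{|n|}\Big)\alpha^i_{-m}\alpha^i_{-n},\qquad
U^i=\sum_nu_n\alpha^i_{-n},\qquad V^i=\sum_nv_n\alpha^i_{-n},
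\ee
and put $U_{A\dot A}=e^i_{A\dot A}U^i$, $\bar V_{A\dot A}=\bar e^{\,i}_{A\dot A}V^i$. The contractions above are summarized by
\be
\tau_i^\dagger(\tfrac w2)\,\tau_j(-\tfrac w2)=D^{-3/2}:(\delta_{ij}-2V^iU^j)\,e^\Gamma: .
\ee
Multiplying by the two spin fields, we obtain
\begin{multline}\label{bilocal}
M(w)\equiv\sum_{\dot A}\Phi_{\dot A}^\dagger(\tfrac w2)\Phi_{\dot A}(-\tfrac w2)\\
=\frac12\sum_{A,B,\dot A}D^{-(3+AB)/2}:\big(\delta_{AB}-2\bar V_{A\dot A}U_{B\dot A}\big)\,
e^{\Gamma+\frac i{\sqrt2}\left(B\phi(-w/2)-A\phi(w/2)\right)}: .
\end{multline}
Between two states of level $N$, a twisted state of level $N'$ contributes to $M(w)$ with the factor $e^{(N-N')w}$. On each level we thus have
\be\label{Hct}
H_{12}=\CT M(w),
\ee
where $\CT$ is the constant term in the expansion at large $e^{w/2}$. Every matrix element of $M$ is a Laurent polynomial in $e^{w/2}$ divided by $D^2$, so no integral or infinite sum remains.

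\subsection{Two examples}

If the fermions are in the ground state on both sides, only $A=B$ contributes. With $s=x^2-1$ we then have
\be\label{Hbos}
H_{12}=\CT\frac{:(2-V^iU^i)e^\Gamma:}{4s},\qquad \CT x^{2k}=\frac1{4^k}\binom{2k}k,\qquad\CT\frac1s=0 .
\ee
The factor $V^iU^i$ replaces one contraction $\gamma_{mn}$ by $u_mv_n+v_mu_n$.

The state $(\alpha_{++,-1})^{2k}|0_R^-\rangle$ is fixed by its level and charges, so it is an eigenstate. Using $\gamma_{1,-1}=x$ and $u_1v_{-1}+v_1u_{-1}=-2xs$, its eigenvalue is
\be\label{family}
\CT\Big(\frac{x^{2k}}{2s}+kx^{2k}\Big)=\frac{2k}{4^k}\binom{2k}k .
\ee

The Hamiltonian also splits quanta into softer ones. For the initial state $\alpha^1_{-2}\alpha^1_{-2}$ and the final state $\alpha^2_{-1}\alpha^2_{-1}\alpha^3_{-1}\alpha^3_{-1}$, the matrix element between normalized states is
\be
\frac1{\sqrt{32}}\CT\frac{s^2(57x^2-1)}{32}=\frac{51}{2048\sqrt2}.
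\ee

\section{Computation of $\Tr H$}\label{sec:trace}

\subsection{Deformation operators on the torus}

From now on we fix $\dot A$ and drop it; the two values give equal traces by $SU(2)_2$ symmetry. Define
\be
W(w_1,\dots,w_{2m})=\Tr\,q^{\hat N}\,\Phi^\dagger(w_1)\Phi(w_2)\cdots\Phi^\dagger(w_{2m-1})\Phi(w_{2m}),
\ee
with the trace over the untwisted relative Fock space. By (\ref{shift}), $\Tr q^{\hat N}(Q^\dagger Q)^m$ is the average of $W$ over $0\le\im w_j\le4\pi$. We write $(q)=\prod_{n\ge1}(1-q^n)$ and
\be
\cE(w)=2\sinh\frac w2\prod_{n\ge1}\frac{(1-q^ne^w)(1-q^ne^{-w})}{(1-q^n)^2},\qquad
\vartheta(w)=\sum_{n\in\mathbb Z+\frac12}q^{\frac{n^2}2-\frac18}e^{nw}.
\ee
The trace with no insertions is $Z_0=\vartheta(0)^2/(q)^6$. We will use the standard identities $\vartheta(w)=-i(q)^3\cE(w+i\pi)$ and
\be\label{wp}
\cE(a+b)\,\cE(a-b)=\cE(a)^2\cE(b)^2\big(\wp(b)-\wp(a)\big).
\ee

Inserting (\ref{Phi}) gives $W=2^{-m}\sum_{A_1,\dots,A_{2m}}W_BW_F$. The fermionic factor is a trace of free vertex operators. With $\epsilon_j=(-1)^jA_j$, which must sum to zero, and $w_{ij}=w_i-w_j$,
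\be\label{WF}
W_F=\frac{\vartheta(\Delta)^2}{(q)^2}\prod_{i<j}\cE(w_{ij})^{\epsilon_i\epsilon_j/2},\qquad\Delta=\frac12\sum_j\epsilon_jw_j .
\ee

The bosonic factor involves two complex bosons, labelled by $A$. For one complex boson the trace of the bare twists is $1/((q)^2J)$, where, up to a constant phase,
\be\label{J}
J=\prod_{i<j}\cE(w_{ij})^{1/4}\prod_{a=1}^m\oint_{C_a}\frac{d\xi_a}{2\pi i}\;
\frac{\cE\big(\sum_a\xi_a-\frac12\sum_jw_j\big)\prod_{a<b}\cE(\xi_a-\xi_b)}{\prod_{a,j}\cE(\xi_a-w_j)^{1/2}} .
\ee
There is one contour $C_a$ around the cylinder in each of the $m$ untwisted time intervals. Exciting the twists gives
\be\label{WB}
W_B=\frac1{(q)^4J^2}\sum_{\text{pairings}}\;\prod_{(ij)}\delta_{A_iA_j}B_{ij},\qquad B_{ij}^2=4\,\partial_i\partial_j\log J .
\ee
Each pair $(ij)$ joins an odd index to an even one, and $B_{ij}$ is the contraction of $\tau^\dagger(w_i)$ with $\tau(w_j)$. Eqs.~(\ref{J}) and (\ref{WB}) are proved in Appendix \ref{app:boson}.

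\subsection{The trace at every level}

Take $m=1$ and $w_{1,2}=\pm a$. By (\ref{wp}), $J=\cE(2a)^{1/4}\cK(a)/\cE(a)$, with $\cK$ as in (\ref{main1}). To find $B_{12}$ we use Rauch's variational argument \cite{rauch}. The differential
\be
\omega=\frac{d\xi}{\cK(a)\sqrt{\wp(a)-\wp(\xi)}}
\ee
has period $2\pi i$ on $C_1$, whatever the twist positions. Near either twist it behaves, up to a constant phase, as $\sqrt G\,(\xi-w_j)^{-1/2}d\xi$, where
\be
G=-\frac1{\wp'(a)\cK(a)^2}=\frac{\cE(a)^4}{\cE(2a)\cK(a)^2}.
\ee
The derivative $\partial_{w_1}\omega$ has zero period and a singularity $\frac12\sqrt G\,(\xi-w_1)^{-3/2}$. By the uniqueness statement in Appendix \ref{app:boson}, it is a constant times $\sqrt G$ times the contraction of $\partial X(\xi)$ with $\tau^\dagger(w_1)$. Letting $\xi\to w_2$ gives $B_{12}\propto\partial_{w_1}\log G$. The constant is fixed by $B_{12}\sim1/w_{12}$ at short distance, so
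\be
B_{12}=\frac12\,\frac{d}{da}\log G .
\ee

Eq.~(\ref{wp}) also gives $\vartheta(a)^2=\vartheta(0)^2\cE(a)^2(\wp(a)-\wp(i\pi))$. Collecting the factors, we find
\be
W=\frac{Z_0}2\,\frac{dG}{da}\,\big(\wp(a)-\wp(i\pi)\big).
\ee
We average over $\im a$, integrate by parts, and sum over $\dot A$:
\be\label{trace}
\Tr q^{\hat N}H_{12}=-Z_0\oint\frac{da}{2\pi i}\,G\,\wp'(a)=Z_0\oint\frac{da}{2\pi i}\,\frac1{\cK(a)^2}.
\ee

The states with $g=1$ form long multiplets of the $c=6$ algebra, together with the unlifted multiplet of the ground state. A long multiplet starting at level $h$ has character $q^h\vartheta(0)^2/(q)^3$ \cite{et}. Dividing (\ref{trace}) by $\vartheta(0)^2/(q)^3$ gives (\ref{main1}). The first terms, worked out and checked in Appendix \ref{app:checks}, are
\be\label{series}
\sum_ht(h)q^h=3q+\frac{15}8q^2+\frac{477}{16}q^3+\frac{32775}{1024}q^4+\cdots .
\ee

\section{Analysis}\label{sec:analysis}

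\subsection{High temperature}

Let $\langle\cdot\rangle_\beta$ be the thermal average over relative states with $g=1$. The fermion zero modes give $\Tr q^{\hat N}g=0$, so the partition function of these states is $Z_0/2$. Put $L=2\pi^2/\beta$. In Appendix \ref{app:variance} we prove that, as $\beta\to0$,
\be\label{moments}
\langle Q^\dagger Q\rangle_\beta=\frac1\beta\Big(1+O\Big(\frac{\log^2L}L\Big)\Big),\qquad
\langle(Q^\dagger Q)^2\rangle_\beta\le\frac1{\beta^2}\Big(1+O\Big(\frac{\log^3L}L\Big)\Big).
\ee
Hence $\langle(Q^\dagger Q-1/\beta)^2\rangle_\beta=O(L\log^3L)$. Adding the two values of $\dot A$ with the triangle inequality, we obtain
\be\label{var}
\big\langle(H_{12}-2/\beta)^2\big\rangle_\beta=O(L\log^3L).
\ee

\subsection{Fixed level}

To pass to a single level we use the remaining oscillators as a heat bath. The Fock space of $K$ strings is the relative Fock space of strings 1 and 2 times $K-1$ further copies of the same space. Let $p_k(N)$ be the coefficient of $q^N$ in $Z_0^k$. Since
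\be
Z_0=4\prod_{n\ge1}\Big(\frac{1+q^n}{1-q^n}\Big)^4\sim\text{const}\times\beta^2e^{\pi^2/\beta},
\ee
the theorem of Meinardus \cite{mein} gives $p_k(N)\sim c_kN^{-k-3/4}e^{2\pi\sqrt{kN}}$. Choose $\beta=\pi\sqrt{K/N}$. For constants $c,C>0$ depending only on $K$, it follows that
\be
p_K(N)\ge c\,\beta^{3/2}e^{\beta N}Z_0^K,\qquad p_{K-1}(N')\le C\beta^{3/2}e^{\beta N'}Z_0^{K-1}\quad\text{for all }N'.
\ee
Let $O$ be a non-negative, level preserving operator on the relative Fock space, with trace $O_{N'}$ at level $N'$. Its trace over all $K$-string states at level $N$ obeys
\be\label{bath}
\sum_{N'}p_{K-1}(N-N')\,O_{N'}\le\frac Cc\;p_K(N)\,\frac{\Tr q^{\hat N}O}{Z_0}.
\ee

The physical states are the image of the symmetrizer $\Pi$. A permutation with cycle lengths $l_i$ has a trace bounded by the coefficient of $q^N$ in $\prod_iZ_0(q^{l_i})$. That coefficient grows with exponent $2\pi\sqrt{N\sum_i1/l_i}$, so the identity dominates and $d_N\sim p_K(N)/K!$.

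Now take $O=\frac12(1+g)(H_{12}-2/\beta)^2$. Since $\Pi\le\frac12(1+g)$, eqs.~(\ref{var}) and (\ref{bath}) bound the Hilbert-Schmidt norm at level $N$:
\be
\big\|(H_{12}-2/\beta)\,\Pi\big\|_2^2\le\text{const}\times d_N\sqrt N\log^3N .
\ee
The same bound holds for each of the $K(K-1)/2$ pairs. We add these with the triangle inequality, and use $\pi^2K(K-1)/\beta=\pi(K-1)\sqrt{KN}$. This proves (\ref{main2}).

In particular, the fraction of states whose lift differs from $\pi\lambda^2(K-1)\sqrt{KN}$ by more than $\lambda^2N^{1/4}\log^2N$ tends to zero.

\section{Discussion}

The program of \cite{chm} called for excited states and supercharges to be added to the two-twist Bogoliubov coefficients. For singly wound strings with unexcited right movers, eq.~(\ref{Hct}) does this and performs the position integrals. The resulting Hamiltonian changes the number of quanta, and at high level almost all of its eigenvalues depend only on the temperature.

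This concentration is not automatic. If $Q$ were the zero mode of an ordinary current, it would be Gaussian at high temperature, and the spread of $Q^\dagger Q$ would be as large as its mean. For the twist deformation, the pairings responsible for such a spread contain an interval on which the relative bosons change sign between the two untwisted time slices. The total momentum must vanish on both slices. This suppresses those pairings by the inverse square of the length of the interval; see (\ref{Jcross}).

Our results are at order $\lambda^2$, with $\lambda\to0$ taken before $N\to\infty$ and with $K$ fixed. They do not show that individual mode occupations relax to thermal values, which requires information about eigenvectors. We have also not determined the exact width of the spectrum, or treated multiply wound initial strings. The torus formulae hold for any number of insertions, so higher moments of $H$ can be approached in the same way.

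\appendix

\section{Proof of the bosonic trace formula}\label{app:boson}

Twist correlators on the torus were studied in \cite{torus}. We derive the form needed here by the stress tensor method of \cite{dfms}. The idea of inverting a fermionic correlator is familiar from the superghost system \cite{vv}.

Consider differentials on the torus with the monodromy of the relative boson. Call one regular if its only singularities are of the form $(\xi-w_j)^{-1/2}$. A regular differential lifts to a holomorphic differential on the double cover. Cutting the cover along the lifts of the $C_a$ leaves pieces of genus zero, so these lifts span a complete set of $A$-cycles. A regular differential with zero periods on the $C_a$ therefore vanishes.

For a complex boson $Z$, the zero momentum condition says that the periods of $\partial Z$ on the $C_a$ vanish. Correlators of $\partial Z$ and $\partial\bar Z$ are thus determined by their poles, which gives Wick's theorem. We normalize the Green function $\mathcal G(\xi,\xi')$ to have the pole $(\xi-\xi')^{-2}$.

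Now take anticommuting fields $b=e^{i\chi}$ and $c=e^{-i\chi}$ of weights $1$ and $0$, periodic on the torus. Insert $e^{-i\chi/2}$ at each $w_j$, and $\oint_{C_a}b$ on each contour. By bosonization and the Jacobi triple product, this correlator is $(q)^2J$, with $J$ given by (\ref{J}).

In this background $\langle b(\xi)\partial c(\xi')\rangle$ has the same monodromy and singularities as $\mathcal G$. Its periods in $\xi$ vanish, because $(\oint_{C_a}b)^2=0$. It therefore equals $\mathcal G$. The stress tensors of the two systems are the regular parts of $\mathcal G$ and $-\mathcal G$ at coincident points. The derivative of the logarithm of either correlator with respect to $w_j$ is the residue of its stress tensor at $w_j$. Hence the product of the two correlators is independent of the $w_j$.

To fix the constant, let $w_1\to w_2$. Two square roots in (\ref{J}) combine into a simple pole lying between two of the contours. By antisymmetry we may replace one of these contours by their difference. The residue gives $w_{12}^{1/4}$ times the integral for $m-1$, while the bosonic trace gives $w_{12}^{-1/4}$ times the trace for $m-1$. For $m=1$ the limits are $J\to w_{12}^{1/4}$ and $w_{12}^{-1/4}/(q)^2$. The product is thus a constant phase, as claimed.

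The excited twists are contour integrals of $\partial Z$ or $\partial\bar Z$, so Wick's theorem gives the sum in (\ref{WB}). Finally, $\partial\sigma=\alpha_{-1/2}\bar\alpha_{-1/2}\sigma$, and $\partial\sigma^\dagger$ is minus its adjoint. For $i$ odd and $j$ even, the connected contraction of these two insertions is $-\frac14B_{ij}^2$. It also equals $-\partial_i\partial_j\log J$, which completes the proof.

\section{Proof of the moment estimates}\label{app:variance}

\subsection{Rescaling}

Set $y=\pi w/\beta$, so that the torus has periods $\pi$ and $iL$. The modular transformation of $\cE$ is
\be
\cE(w)=\frac\beta\pi\,e^{y^2/L}\,f(y),\qquad
f(y)=\sin y\prod_{n\ge1}\frac{(1-e^{-2nL+2iy})(1-e^{-2nL-2iy})}{(1-e^{-2nL})^2}.
\ee
By charge neutrality the Gaussian factors cancel in (\ref{J}) and in $W_F/\vartheta(0)^2$. Write $W=(\pi/\beta)^{2m}Z_0\widetilde W$. Then $\widetilde W$ is given by (\ref{WF})--(\ref{WB}) in the variables $y_j$, with $\cE$ replaced by $f$ and the factors of $(q)$ removed. The integral $J$ gains a factor $2\pi/L$, and the fermionic factor becomes
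\be\label{F}
F=\frac{f(iL/2+\Delta)\,f(iL/2-\Delta)}{f(iL/2)^2}\prod_{i<j}f(y_{ij})^{\epsilon_i\epsilon_j/2}.
\ee
Below, $C$ and all implied constants are independent of $L$. The symbol $\doteq$ means equality up to a locally constant phase.

We treat $m=2$ first. Take $y_j=(5-2j)\pi/8+it_j$, and put the contours at $\re\xi=0$ and $\re\xi=\pi/2$. Regard the $t_j$ as points on a circle of length $L$. Cutting the circle in one of its four gaps gives real values of the $t_j$ that lie within a window of length $L$. By (\ref{shift}), successive cuts alternate between the trace with $g$ and the trace without it. The average over $0\le t_j\le2L$ can thus be taken using, from each pair of opposite gaps, the cut in the longer one.

Call the gaps between the ordered points $d_1,d_2,d_3$, and let $d_4=L-d_1-d_2-d_3$ be the gap that was cut. Then
\be\label{I}
\langle(Q^\dagger Q)^2\rangle_\beta=\frac1{\beta^2}\,\frac{I}{4L},\qquad
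I=\sum_{24\text{ orderings}}\;\int_{d_2\le d_4}dd_1\,dd_2\,dd_3\;\widetilde W .
\ee
We must show that $|I|\le4L+O(\log^3L)$.

\subsection{The period determinant}

Put $c=\frac14\sum_jy_j$, $Y(\xi)=\prod_jf(\xi-y_j)^{1/2}$ and $k_p(\xi)=f(\xi-p)f(\xi+p-2c)$. The identity (\ref{wp}) holds for $f$, and implies
\be
k_r(p)\,f(\xi+\xi'-2c)\,f(\xi-\xi')=k_p(\xi)k_r(\xi')-k_r(\xi)k_p(\xi').
\ee
For any $p$ and $r$ with $k_r(p)\ne0$ we therefore have
\be\label{det}
J\doteq\frac{\prod_{i<j}f(y_{ij})^{1/4}}{2\pi L\,k_r(p)}\;
\det\Big(\oint_{C_a}\frac{k_p}Y\,d\xi\,,\ \oint_{C_a}\frac{k_r}Y\,d\xi\Big)_{a=1,2}.
\ee

\subsection{A uniform bound}

We first bound the bosonic factor when all $t_j=0$. Choose $p=\pi/4$ and $r=c+iL/2$. Then $|k_r(p)|$ is of order $e^L$. For $|\im\xi|\le L/2$ on the contours, $k_p/Y=O(1)$ and $e^{-L}k_r/Y=O(e^{-2|\im\xi|})$. So $J=O(1)$, and this remains true if the $y_j$ move in discs of radius $1/10$.

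At the centers of these discs, as $L\to\infty$, the two integrands tend to nonzero multiples of
\be
\frac{\cos2\xi}{\sqrt{\cos4\xi}},\qquad\frac1{\sqrt{\cos4\xi}}.
\ee
The first has opposite signs on the two contours, and its integral is of order $L$. The second has the same sign on both, and its integral tends to $\int dt/\sqrt{\cosh4t}>0$. Thus $|J|$ is bounded below at the centers. By Cauchy's estimates the $B_{ij}$ in (\ref{WB}) are bounded there too, and so is the bosonic factor.

For general $t_j$, the bosonic factor is a trace $\Tr(\mathcal A_1^\dagger\mathcal A_2\mathcal A_3^\dagger\mathcal A_4)$. Each $\mathcal A_j$ equals $e^{-\beta L_0/8}\tau\,e^{-\beta L_0/8}$ multiplied on both sides by unitary operators. By H\"older's inequality for Schatten norms, the modulus of this trace is at most $\Tr(\mathcal A^\dagger\mathcal A)^2$. This is its value at $t_j=0$ with equal indices $A_j$. The bosonic factor is therefore bounded everywhere.

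For the fermions, let $\rho(t)=\sum_{t_j<t}\epsilon_j$ on the window. Then
\be
\sum_{i<j}\epsilon_i\epsilon_j|t_i-t_j|=-\int\rho^2\,dt,\qquad\im\Delta=-\frac12\int\rho\,dt .
\ee
Each $|f(y_{ij})|$ is bounded above and below by multiples of $e^{|t_i-t_j|}$. The theta series for $f$ bounds the ratio in (\ref{F}) by $C\max_{n\in\mathbb Z}e^{4n\im\Delta-2n^2L}$. Combining these,
\be
|F|\le C\max_{n\in\mathbb Z}\exp\Big(-\frac12\int(\rho+2n)^2dt\Big)\le Ce^{-(d_1+d_3)/2},
\ee
because $\rho$ is odd on the first and third gaps. We conclude that
\be\label{unif}
|\widetilde W|\le Ce^{-(d_1+d_3)/2}.
\ee

Let $\ell=\log L$ and $\varepsilon=\ell/L$. By (\ref{unif}), the regions $d_1+d_3>4\ell$ and $d_2<\ell^2$ contribute $O(\ell^2)$ to $I$. In the remaining region the points form two well separated pairs.

\subsection{Two separated pairs}

Let the pairs be $(y_i,y_j)$ and $(y_k,y_l)$, with midpoints $p$ and $p'$. Choose $r=p+\pi/2$ in (\ref{det}). The integrands factorize as $k_p/Y\doteq hh'$ and $k_r/Y\doteq\tilde h\tilde h'$, where
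\be
h=\frac{f(\xi-p)}{\sqrt{f(\xi-y_i)f(\xi-y_j)}},\qquad
\tilde h=\frac{f(\xi-p-\pi/2)}{\sqrt{f(\xi-y_i)f(\xi-y_j)}},
\ee
and $h',\tilde h'$ are the analogous functions for the second pair. We cut the square roots along the segment joining each pair. Since $Y$ is continuous along a contour, the integrands change sign relative to these products whenever the contour crosses a cut.

These functions are bounded on the contours. Away from its cut, $h$ approaches $1$ exponentially fast. Similarly $\tilde h$ approaches $+i$ on one side of the cut and $-i$ on the other. The four factors $f(y_{ik})^{1/4}$ connecting the pairs cancel $k_r(p)$ up to a phase and a relative error $O(e^{-2d_2})$. The prefactor in (\ref{det}) is thus $(\sin y_{ij}\sin y_{kl})^{1/4}/(2\pi L)$, to this accuracy. All the estimates below persist when the $y_j$ move in discs of radius $1/10$, so they may be differentiated.

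\paragraph{Pairs $(14)(23)$ or $(13)(24)$.} Both cuts cross the contour $\re\xi=0$, and neither crosses $\re\xi=\pi/2$. On the latter contour, $hh'$ has the same limit in the two long gaps and $\tilde h\tilde h'$ has opposite limits. On the former contour the roles are reversed. Up to phases of rows and columns, and errors $O(\ell)$, the period matrix is
\be
\begin{pmatrix}d_4+d_2&d_4-d_2\\ d_4-d_2&d_4+d_2\end{pmatrix}.
\ee
Therefore
\be\label{Jcross}
J\doteq\frac{2d_2d_4}{\pi L}\,(\sin y_{ij}\sin y_{kl})^{1/4}\big(1+O(\ell/d_2)\big).
\ee
The $B_{ij}$ are bounded, so $|\widetilde W|\le Cd_2^{-2}e^{-(d_1+d_3)/2}$. These 16 orderings contribute $O(1)$ to $I$.

\paragraph{Pairs $(12)(34)$.} Neither contour crosses a cut. The periods of $hh'$ are $iL+O(\ell)$, and those of $\tilde h\tilde h'$ are $O(L)$. Subtract one row of the determinant from the other. The difference of the contours is a loop around one cut. On this loop the factors belonging to the other pair are constant, and $f$ may be replaced by the sine, with errors $O(e^{-d_2})$.

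We evaluate the loop integral by pushing it to $\im\xi=\pm\infty$ and using the period $\pi$. It gives $0$ for $h$ and $\pm2\pi i$ for $\tilde h$. The determinant is thus $2\pi L(1+O(\varepsilon))$ up to a phase. Writing $s_{ij}=\sin y_{ij}$, we have
\be
J\doteq(s_{12}s_{34})^{1/4}\big(1+O(\varepsilon)\big).
\ee
Eq.~(\ref{WB}) now gives
\be
B_{12}^2=s_{12}^{-2}+O(\varepsilon),\qquad B_{34}^2=s_{34}^{-2}+O(\varepsilon),\qquad B_{14}B_{32}=O(\varepsilon).
\ee
It follows that $B_{12}/s_{12}=\pm s_{12}^{-2}+O(\varepsilon)$ with a fixed sign. Indeed, in the connected region where $|s_{12}|^{-2}$ exceeds a large multiple of $\varepsilon$ we can expand the square root. Outside that region both terms are $O(\varepsilon)$. The same holds for $B_{34}$.

Four choices of the $A_j$ contribute to the term $B_{12}B_{34}$, each with weight $\frac14$. For each of them $F\doteq(s_{12}s_{34})^{-1/2}(1+O(\varepsilon))$. So $\widetilde W$ is the average of four terms of the form
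\be
(\text{constant phase})\times\frac1{s_{12}^2\,s_{34}^2}+O(\varepsilon).
\ee
The orderings within the pairs combine into integrals over both signs of $t_1-t_2$ and $t_3-t_4$, covering an area $O(\ell^2)$. For $0<\theta<\pi$,
\be\label{sinint}
\int_{-\infty}^\infty\frac{dt}{\sin^2(\theta+it)}=2 .
\ee
At fixed $d_2$ these two integrals therefore give at most $4+O(\ell^2\varepsilon)$ in modulus. The range of $d_2$ is $L/2+O(\ell^2)$, and either pair may come first. Hence $|I|\le4L+O(\ell^3)$, which is the second estimate in (\ref{moments}).

\subsection{The first moment}

For $m=1$ take $y_{12}=\pi/2+it$. Then
\be
\langle Q^\dagger Q\rangle_\beta=\frac1{2\beta}\int_{-L}^Ldt\;\widetilde W .
\ee
For $|t|\le4\ell+1$, and in small discs around such points,
\be
J\doteq f(y_{12})^{1/4}\oint\frac{h\,d\xi}{iL}=s_{12}^{1/4}\big(1+O(\varepsilon)\big).
\ee
As above, this gives $\widetilde W\doteq s_{12}^{-2}+O(\varepsilon)$. The Cauchy-Schwarz inequality bounds the bosonic factor by its value at $t=0$, and $|F|\le Ce^{-|t|/2}$. The range $|t|>4\ell$ thus contributes $O(L^{-2})$. The phase is fixed by positivity of $Q^\dagger Q$, and (\ref{sinint}) gives the first estimate in (\ref{moments}).

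\section{Checks at low levels}\label{app:checks}

To expand (\ref{main1}), subtract from $\wp$ its average over the contour. This leaves
\be
\mathcal P(\xi)=\sum_{n\ge1}\frac{n\,(e^{-n\xi}+q^ne^{n\xi})}{1-q^n},\qquad
\cK(a)=\sum_{k\ge0}\binom{2k}k\frac{\mu_k}{4^k}\,\mathcal P(a)^{-k-1/2},
\ee
where $\mu_k$ is the average of $\mathcal P^k$. We have $\mu_0=1$, $\mu_1=0$ and, through order $q^4$,
\begin{align}
\mu_2&=2q+12q^2+24q^3+56q^4,&\mu_3&=12q^2+96q^3+360q^4,\nonumber\\
\mu_4&=6q^2+144q^3+1116q^4,&\mu_5&=80q^3+1560q^4,\nonumber\\
\mu_6&=20q^3+1140q^4,&\mu_7&=420q^4,\qquad\mu_8=70q^4 .
\end{align}
At each order in $q$, $\mathcal P(a)^{-1}$ is a Laurent polynomial in $e^a$. Taking constant terms,
\be
\oint\frac{da}{2\pi i}\,\frac1{\cK^2}=3q-\frac{57}8q^2+\frac{387}{16}q^3-\frac{43449}{1024}q^4+\cdots,
\ee
which gives (\ref{series}).

We now test this against the operator formula (\ref{Hct}), which does not use the torus. The long multiplets with $h\le4$ and their spins $(j_A,j_{\dot A})$ are listed in \cite{gm}. We use states in which the $SU(2)_L$ currents are unexcited, and write $s=x^2-1$.

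\paragraph{$h=1$.} There are three multiplets, with spins $(1,0)$. Eq.~(\ref{family}) with $k=1$ describes a descendant and gives the eigenvalue $1$. So $t(1)=3$.

\paragraph{$h=2$.} There is one multiplet. The state $\alpha^i_{-1}\alpha^i_{-1}$ has expectation value $\CT\,(2+6s+9s^2)/4s=3/8$. It corresponds to the $c=4$ part of the conserved $c=5$ stress tensor of the bosons and $\phi$. Four fifths of its squared norm is therefore unlifted, and the eigenvalue is $15/8$.

\paragraph{$h=3$.} The 15 multiplets $(2,1)$ have eigenvalue $3/2$, by (\ref{family}) with $k=2$. There are three quasi-primary states with spins $(1,0)$ at this level. They are the antisymmetric $\alpha_{-2}\alpha_{-1}$ state, the state $\alpha^i_{-1}\alpha^i_{-1}e^{i\sqrt2\phi}$, and a state built from $\phi$ alone. Their diagonal elements are the constant terms of
\be
\frac{P_2}{2s}+x^4+x^2-\frac12,\qquad\frac{(1+2s)(2+6s+9s^2)}{4s},\qquad\frac{(1+2s)(1+6s+6s^2)}{2s},
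\ee
namely $9/8$, $25/16$ and $7/4$. Two combinations descend from $h=1$, so the remaining eigenvalue is $71/16-2=39/16$. The total is $15\cdot\frac32+3\cdot\frac{39}{16}=\frac{477}{16}$, as in (\ref{series}).

\paragraph{$h=4$.} The nine multiplets $(1,1)$ have descendants with spins $(1,2)$ at level 5. There are two states with these spins, built from $\alpha_{-2}\alpha_{-1}^3$ and from $\alpha_{-1}^4$ times an $SU(2)_1$ current. Their diagonal elements are the constant terms of
\be
\frac{x^2P_2}{2s}+x^2\Big(P_2+x^4+x^2-\frac12\Big),\qquad\frac{x^4}{2s}+3x^4+10x^4s,
\ee
namely $13/8$ and $5/4$. One combination descends from $h=1$, so the other eigenvalue is $15/8$. For the multiplets $(2,0)$ and $(0,0)$ we take the values $5/2$ and $2695/1024$ from \cite{gm}. The total is
\be
9\cdot\frac{15}8+5\cdot\frac52+\frac{2695}{1024}=\frac{32775}{1024},
\ee
again as in (\ref{series}).

The values at $h=1,2$ agree with \cite{gm}. Table 2 in the arXiv version of that paper lists $3$, $64/39$ and $3$ where we find $3/2$, $39/16$ and $15/8$. The first difference is explained by the state in its eq.~(6.6), which has squared norm 2. We have not traced the other two. Our two independent computations agree at both levels.

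\end{document}
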